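\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}{Remark}

\def\e{\varepsilon} \def\g{\gamma} \def\G{\Gamma} \def\s{\sigma}
\def\la{\lambda} \def\om{\omega} \def\ee{\mathrm e}
\def\E{\mathbb E} \def\Pr{\mathbb P} \def\cH{\mathcal H}
\def\one{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\emb}{emb}

\begin{document}
\title{Sparse spanning subgraphs and ordered Hamilton cycles in the random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two hitting time theorems. (i) As soon as the random graph process has minimum degree two, it w.h.p.\ contains any given $n$-vertex graph of bounded degree whose expectation threshold is at most $(\log n)^{1-\e}/n$. The exponent $1$ is best possible. (ii) As soon as a local degree condition holds, there is w.h.p.\ a Hamilton cycle visiting $(\log\log n-1-\e)n/\log n$ given vertices in a given order. Both $\log\log n$ and $-1$ are best possible. This settles a conjecture of Frieze and Pegden in a sharp form.
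\end{abstract}

\section{Introduction}
Let $G_0,G_1,\ldots$ be the random graph process on $[n]$ and let $\tau_2$ be the first time at which the minimum degree is two. Bollob\'as \cite{Bo} and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved that $G_{\tau_2}$ is Hamiltonian w.h.p. We ask how much more can be demanded at this density. We first prescribe the spanning subgraph, and then the order in which a Hamilton cycle meets a set of vertices. In both cases the limit is set by the first moment.

\subsection{Spanning subgraphs of bounded degree}
The {\em expectation threshold} $p_E(H)$ of a graph $H$ on $n$ vertices is the least $p$ such that, for every subgraph $J$ of $H$, the expected number of copies of $J$ in $G_{n,p}$ is at least one. Our main result is the following.

\begin{theorem}\label{main}
Fix $\Delta$ and $\e>0$. Let $H=H_n$ have $n$ vertices and maximum degree at most $\Delta$, and suppose that $p_E(H)\leq(\log n)^{1-\e}/n$. Then w.h.p.\ $G_{\tau_2}$ contains a copy of $H$.
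\end{theorem}

\begin{Remark}
If $p_E(H)\geq(\log n)^{1+\e}/n$ then w.h.p.\ $G_{\tau_2}$ has no copy of $H$, by Markov's inequality. So the exponent cannot be improved, for any $H$.
\end{Remark}

\begin{Remark}
If the graph $H$ in Theorem \ref{main} has minimum degree two then w.h.p.\ its hitting time is exactly $\tau_2$. In particular $\Pr(H\subseteq G_{n,p})\to\ee^{-\ee^{-c}}$ for $p=(\log n+\log\log n+c)/n$, just as for a Hamilton cycle.
\end{Remark}

A subgraph of $H$ with $v$ vertices and $\kappa$ components has at most $n^\kappa\Delta^v$ automorphisms, and so at least $(\ee\Delta)^{-v}n^{v-\kappa}$ copies in $K_n$. Hence $p_E(H)=O((\log n)^{1-\e}/n)$ whenever every connected $J\subseteq H$ satisfies
\[
e(J)\leq\left(1+\frac{(1-\e)\log\log n}{\log n}\right)(v(J)-1).
\]
This gives, for example, the following.

\begin{corollary}\label{cor}
Let $H$ be a 2-regular graph on $n$ vertices whose cycles all have length at least $(1+\e)\log n/\log\log n$, or a tree on $n$ vertices of bounded degree. Then w.h.p.\ $H\subseteq G_{\tau_2}$, and $\log n/n$ is a sharp threshold for containing $H$.
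\end{corollary}

The bound on the length is optimal, since w.h.p.\ only $o(n)$ vertices of $G_{\tau_2}$ lie on cycles of length at most $(1-\e)\log n/\log\log n$.

\subsubsection{Prior work on spanning subgraphs}
\paragraph{Expectation thresholds}
Kahn and Kalai \cite{KK} conjectured that a threshold exceeds its expectation threshold by at most a logarithmic factor. The abstract conjecture was proved by Park and Pham \cite{PP}, after Frankston, Kahn, Narayanan and Park \cite{FKNP} had proved its fractional form. For the version with $p_E(H)$ see Tran \cite{Tr} and the preprint \cite{OAI}, which gives the bound $O(p_E(H)\log n)$ for every $H$. For the graphs of Theorem \ref{main} this bound is $O((\log n)^{2-\e}/n)$.

\paragraph{Trees and cycle factors}
Montgomery \cite{Mo} showed that $p=C(\Delta)\log n/n$ suffices for all spanning trees of maximum degree $\Delta$. For trees with linearly many leaves or a bare path of linear length, the sharp threshold is due to Hefetz, Krivelevich and Szab\'o \cite{HKS}, and hitting time results are due to Glebov, Johannsen and Krivelevich, see \cite{Gl}. Kahn, Lubetzky and Wormald \cite{KLW} found factors into cycles of length $C\log n$ at about twice the Hamiltonicity threshold.

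The closest work is that of Cohen Antonir, Lichev and Zhukovskii \cite{CLZ}. For a large absolute constant $C$, they show that $G_{n,C\log n/n}$ contains all bounded degree spanning trees and all 2-factors of girth at least $C\log n/\log\log n$. They conjecture that both constants can be lowered to $1+o(1)$, and they ask whether such 2-factors appear together with the first Hamilton cycle. Their questions concern all of these graphs simultaneously. Corollary \ref{cor} answers them for each graph individually.

\subsection{A prescribed order for a set of vertices}
Let $S_0=[s_0]$, where $s_0=\om_1n/\log n$. Call a Hamilton cycle {\em ordered} if it meets $S_0$ in the cyclic order $1,2,\ldots,s_0$. Frieze and Pegden \cite{FP} found ordered Hamilton cycles at the Hamiltonicity threshold for $\om_1=o(\log\log\log n)$, and conjectured that one can take $\om_1=c_1\log\log n$ for some constant $c_1>0$.

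Call a vertex {\em ready} if it has degree at least two, has a neighbor outside $S_0$, and has two such neighbors if it lies in $S_0$. Let $\tau(S_0)$ be the first time at which all vertices are ready. Thus $\tau(\emptyset)=\tau_2$, and w.h.p.\ $\tau(S_0)\sim\frac12n\log n$ if $s_0=o(n)$.

\begin{theorem}\label{order}
Fix $\e>0$.
\begin{enumerate}[(a)]
\item If $\om_1\leq\log\log n-1-\e$ then w.h.p.\ the hitting time for an ordered Hamilton cycle is $\tau(S_0)$.
\item If $\om_1\leq\log\log n-\log\log\log n-\om$, where $\om\to\infty$, then w.h.p.\ $\tau(S_0)=\tau_2$.
\item If $\om_1\geq\log\log n-1+\e$ and $p\sim\log n/n$ then w.h.p.\ $G_{n,p}$ has no ordered Hamilton cycle.
\end{enumerate}
\end{theorem}
So the conjecture holds precisely for $c_1<1$.

\subsubsection{Prior work on ordered cycles}
Robinson and Wormald \cite{RW2} studied Hamilton cycles through prescribed edges of random regular graphs. Broder, Frieze, Suen and Upfal \cite{BFSU} determined, up to a constant factor, how many pairs can be joined by vertex disjoint paths in a random graph. The linking systems of \cite{CLZ} give spanning families of $\Theta(n\log\log n/\log n)$ such paths when $p=C\log n/n$ and $C$ is large.

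\subsection{Rooted subgraphs of $K$-out graphs}
Theorem \ref{main} comes from a result about a model without low degree vertices. In a {\em $K$-out graph} on $[n]$, every vertex makes $K$ independent uniform choices from $[n]$ and is joined to each of them. Loops are ignored.

Let $H$ be a graph on $[n]$ and let $R$ be an independent set of $H$, the {\em roots}. A permutation $\s$ of $[n]$ is {\em rooted} if it fixes every root, and then $\s(H)$ is a {\em rooted copy} of $H$. For $a\geq2$ put $\la(a)=1+\log a/\log n$. We say that $(H,R)$ is {\em $a$-sparse} if every nonempty $Y\subseteq[n]\setminus R$ satisfies
\begin{equation}\label{sparse}
e_H(Y)\leq\la(a)(|Y|-1)\qquad\text{and}\qquad e_H(Y\cup R)\leq\la(a)|Y|.
\end{equation}
Here $e_H(Y)$ is the number of edges of $H[Y]$.

\begin{theorem}\label{kout}
Fix $\Delta$ and $\e,\zeta>0$. Suppose that $H$ has maximum degree at most $\Delta$, that $(H,R)$ is $(\log n)^{1-\e}$-sparse and that $|R|\leq n^{1-\e}$. Then w.h.p.\ a $(\zeta\log n)$-out graph contains a rooted copy of $H$.
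\end{theorem}

Throughout, $\e<1$, $n$ is large and inessential roundings are omitted. We write $(n)_j=n(n-1)\cdots(n-j+1)$. The letter $C$ denotes a constant that may depend on the fixed parameters and may change from line to line. We often use the fact that, in a multigraph of bounded degree, a vertex lies in at most $C^j$ connected subgraphs with $j$ edges.

\section{Two lemmas}
The first lemma is the minimal fragment argument of Park and Pham \cite{PP}, with the final sum left unevaluated. The idea of saving rounds by estimating such sums carefully is due to Kahn, Narayanan and Park \cite{KNP}. A {\em $q$-random} set contains each element independently with probability $q$.

\begin{lemma}\label{frag}
Let $r_0\geq\cdots\geq r_t\geq0$. Let $\cH$ be a family of subsets of a finite set, each of size at most $r_0$, and let $A$ be a random subset. Let $W$ be the union of $t$ independent $q$-random sets, independent of $A$. The probability that $A\in\cH$ but no $A'\in\cH$ has $A'\subseteq A\cup W$ and $|A'\setminus W|\leq r_t$ is at most
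\[
\sum_{i=1}^t\ \max_F\sum_{T\subseteq F,\ |T|>r_i}\Pr(T\subseteq A)\,q^{-|T|}.
\]
The $i$th maximum is over subsets $F$ of members of $\cH$ with $|F|\leq r_{i-1}$.
\end{lemma}
\begin{proof}
Write $W=W_1\cup\cdots\cup W_t$ and $\cH_0=\cH$. Consider the inclusion-minimal members of $\{F\setminus W_i:F\in\cH_{i-1}\}$. Put those of size at most $r_i$ in $\cH_i$ and the others in $\mathcal U_i$. If $A\in\cH$ contains no member of any $\mathcal U_i$, then it contains a member of $\cH_t$, and this has the form $A'\setminus W$ with $A'\in\cH$.

Fix $\cH_{i-1}$. For each set $Z$ containing a member of $\cH_{i-1}$, select such a member $F(Z)$. If $T\in\mathcal U_i$ and $Z=W_i\cup T$, then $T\subseteq F(Z)$ by minimality. Also $\Pr(W_i=Z\setminus T)\leq q^{-|T|}\Pr(W_i=Z)$. Summing over $Z$ and $T$ bounds $\E\sum_{T\in\mathcal U_i}\Pr(T\subseteq A)$ by the $i$th term in the statement.
\end{proof}

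The second lemma deals with the vertices of low degree.

\begin{lemma}\label{hit}
Fix $0<\delta<1/2$ and let $s_0=o(n)$. We can couple the process with a set $L$ of size at most $n^{1-\delta/20}$, distinct vertices $z^-,z^+\in V'=[n]\setminus L$ for $z\in L$, and graphs $\G_1,\G_2$ on $V'$, so that the following hold.
\begin{enumerate}[(a)]
\item Each triple $\{z^-,z,z^+\}$ contains at most one vertex of $S_0$.
\item Given the triples, $\G_1$ is a $(\frac\delta5\log n)$-out graph and $\G_2$ is an independent binomial random graph with edge probability $(1-\delta)\log n/n$.
\item W.h.p.\ $G_{\tau(S_0)}$ contains $\G_1$, $\G_2$ and all of the paths $z^-zz^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the edges of $K_n$ independent uniform labels in $[0,1]$, and let $G(p)$ consist of those with label at most $p$. Put $p_1=\log n/n$. W.h.p.\ $G(p_1)\subseteq G_{\tau(S_0)}\subseteq G(2p_1)$. Let $\vec G$ be a random digraph with arc probability $\delta p_1/2$. We generate the labels so that its underlying graph is $G(p_0)$, where $p_0\leq\delta p_1$.

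Let $L$ be the set of vertices of out-degree less than $\frac\delta4\log n$. By the Chernoff bound, vertices lie in $L$ independently with probability at most $n^{-\delta/16+o(1)}$. A vertex has $O(1)$ neighbors outside $S_0$ in $G(p_1)$ with probability $n^{-1+o(1)}$. These estimates survive conditioning on boundedly many pairs. Put $C_0=\lceil20/\delta\rceil$ and measure distances in $G(2p_1)$. The first moment method shows that w.h.p.\ $|L|\leq n^{1-\delta/20}$ and
\begin{enumerate}[(i)]
\item every vertex has fewer than $C_0$ members of $L$ within distance two;
\item a vertex with at most $4C_0$ neighbors outside $S_0$ in $G(p_1)$ has no other member of $L$ within distance two.
\end{enumerate}
Let $p_L\geq p_1$ be least such that all of $L$ is ready in $G(p_L)$. We choose the $z^\pm$ greedily in this graph. If no other member of $L$ is within distance two of $z$, then readiness provides a valid choice. Otherwise $z$ has more than $4C_0$ neighbors outside $S_0$, and fewer than $3C_0$ of them are in $L$ or already chosen.

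The triples are determined by the out-degrees together with the arcs and labels of the pairs meeting $L$. Given this information, the out-neighborhoods within $V'$ are independent uniform sets of known sizes. By (i) these sizes are w.h.p.\ at least $\frac\delta5\log n$, so we can place $\G_1$ inside $G(p_0)$. Given $\vec G$ as well, the remaining pairs in $V'$ lie in $G(p_1)$ independently with probability at least $p_1-p_0$. This gives $\G_2$. If the construction fails, we take $L=\emptyset$ and choose $\G_1,\G_2$ afresh.
\end{proof}

\section{Proof of Theorem \ref{kout}}
Put $\g=\e/10^4$. Call $(H,R)$ {\em admissible} if $H$ has maximum degree at most $\Delta$, the pair is $a$-sparse with $a=O((\log n)^{1-\e})$, and $|R|=O(n^{1-5\g})$. We prove the theorem for admissible pairs. We think of the edges of $H$ as borrowed, and we gradually exchange them for random edges. The main task is to make one exchange.

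\begin{lemma}\label{round}
Fix $\zeta>0$. Let $(H,R)$ be admissible and let $G$ be a $(\zeta\log n)$-out graph. W.h.p.\ $G\cup H$ contains a rooted copy of $H$ with at most $n^{1-8\g}$ edges outside $G$.
\end{lemma}

It is important that $\g$ does not depend on $\zeta$. There are four steps.
\begin{enumerate}[Step 1]
\item We extend $H$ to a union of $k$ permutations and relabel it at random. On sparse sets of arcs the result is close to $k$ independent uniform permutations, whatever $H$ looks like locally.
\item We show that the regular factors of a random regular configuration are evenly spread.
\item We hide the permutations of Step 1 in a regular configuration. Using Step 2 we find a second copy of $H$ whose overlap with the first is evenly spread. Sprinkling removes most of the overlap, which proves Lemma \ref{round}.
\item We apply Lemma \ref{round} a bounded number of times to remove all borrowed edges.
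\end{enumerate}
In Steps 1--3 we use the parameters
\[
m=n^{1-9\g},\qquad h=\left\lfloor\frac{\log n}{4\log\log n}\right\rfloor,\qquad \eta=(\log n)^{-\e/20},
\]
\[
d_1=\lceil(\log n)^{1-2\e/3}\rceil,\qquad d_2=\lceil(\log n)^{1-\e/3}\rceil.
\]
They satisfy
\begin{equation}\label{par}
C^h=n^{o(1)},\qquad a/d_1=o(\eta^6),\qquad d_1/d_2=o(\eta^6),\qquad n^{1+o(1)}\eta^{h/8}=o(m).
\end{equation}

\subsection{Analysis of Step 1}
Let $\s$ be a uniform rooted permutation. Suppose that an edge set $T$ covers $v$ non-roots and has $\kappa$ components without a root. It has at most $n^\kappa\Delta^{|T|}$ embeddings in $H$ that fix the roots. If it lies in a rooted copy of $H$ then $|T|\leq\la(a)(v-\kappa)$, by \eqref{sparse}. Since $n^{-1/\la(a)}\leq a/n$, every such $T$ satisfies
\begin{equation}\label{spread}
\Pr(T\subseteq\s(H))\leq C^{|T|}n^{\kappa-v}\leq(Ca/n)^{|T|}.
\end{equation}

Let $\delta=\delta(\zeta)<1/2$ be a small positive constant. Split $E(H)$ into $k=O(1)$ matchings with at most $\delta n$ edges each. Give each matching its own color and orient the edges arbitrarily. An {\em arc} is a triple $(c,x,y)\in[k]\times[n]^2$, with color $c$, tail $x$ and head $y$. A set of arcs is {\em proper} if no two arcs of the same color have the same tail or the same head. Paths, cycles and components refer to the underlying multigraph, in which loops and double edges are cycles.

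A {\em completion} is a proper set $X\supseteq H$ of $kn$ arcs, so each of its colors is a permutation. A {\em short circuit} is a cycle, or a path between two roots, with at most $3h$ arcs. By \eqref{sparse}, $H$ has no short circuits. There are at most $C^hn^i$ possible short cycles with $i\geq1$ arcs outside $H$, and at most $C^h|R|^2n^{i-1}$ such paths. Each lies in a uniform completion with probability at most $(3/n)^i$. So w.h.p.\ a uniform completion has at most $mn^{-\g/2}$ short circuits. We then call it {\em good}.

Let $X$ be a uniform good completion, independent of $\s$, and let $A=\s(X)$. For a proper set $S$ with $j_c$ arcs of color $c$, let
\[
\nu(S)=\Pr(S\subseteq A),\qquad\rho(S)=\nu(S)\prod_{c=1}^k(n)_{j_c}.
\]
For independent uniform permutations we would have $\rho(S)=1$. Call a component of $S$ with $j\geq1$ arcs {\em heavy} if $j>h$, or if $S$ has more than $n\eta^{2j}$ components with $j$ arcs. Let $S^*$ be the set of arcs in heavy components.

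\begin{lemma}\label{key}
We have $\nu(S)\leq(Ca/n)^{|S|}$. Furthermore, uniformly over $S$ with $|S|\leq n/10$,
\[
\rho(S)\leq\ee^{o(m)}(Ca)^{|S^*|}.
\]
\end{lemma}
\begin{proof}
A uniform completion contains $j$ given arcs outside $H$ with probability at most $(2\ee/n)^j$. The first claim follows from \eqref{spread} by summing over the possible sets $S\cap\s(H)$.

For the second claim assume that $\nu(S)>0$. Regard $S$ as a multigraph on all of $[n]$, so that isolated vertices are components. Call a component {\em bad} if it is heavy, or contains a cycle, or contains two roots. Any other component is a tree with at most $h$ arcs. Call it {\em anchored} if it contains a root, and {\em free} otherwise. Let $b,i_1,i_0$ be the numbers of arcs in bad, anchored and free components. Let $n_0\geq n/2$ be the number of vertices in free components. A bad component that is not heavy contains a short circuit. Hence
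\begin{equation}\label{sizes}
b\leq|S^*|+hmn^{-\g/2},\qquad i_1\leq h|R|,\qquad n-n_0\leq(h+1)|R|+2b.
\end{equation}

The probability that $\s^{-1}$ maps the bad components into $X$ is at most $(Ca/n)^b$. Condition on $X$ and on such a placement of these components. There are $(n_0+i_1)!$ equally likely ways to complete $\s^{-1}$. If it is to map $S$ into $X$, its values on the anchored components are forced. We may assume that these values are distinct and available. Let $V_1$ be the set of these values, and let $V_0$ be the set of the $n_0$ vertices still unused. Then
\begin{equation}\label{nuM}
\nu(S)\leq\left(\frac{Ca}n\right)^b\frac{\max M}{(n_0+i_1)!},
\end{equation}
where $M$ counts the bijections from the free vertices to $V_0$ that map the free arcs into $X$, and the maximum is over the conditioning.

\paragraph{Independent types.}
An automorphism of a free tree that preserves colors and directions fixes a vertex, and so is trivial because $S$ is proper. The {\em type} of a free vertex is the isomorphism class of its component with that vertex marked. Let $\alpha$ be the distribution of the type of a uniform free vertex. If $m_J$ free components are isomorphic to $J$, then each vertex of $J$ is a type of probability $m_J/n_0$. Free components are not heavy, so
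\begin{equation}\label{tail}
\alpha(\text{the component has at least $j$ arcs})\leq2\sum_{i\geq j}(i+1)\eta^{2i}\leq\eta^j\qquad\text{for }j\geq1.
\end{equation}
Let $\theta_cn_0$ be the number of free arcs of color $c$, so that $\theta_c\leq\eta$. Write $t\to_ct'$ if the types $t,t'$ are the tail and head of an arc of color $c$ in some $J$.

Give the vertices $x\in V_0$ independent types $t_x$ with distribution $\alpha$. Let $X_0$ consist of the arcs of $X$ with one end in $V_0$ and the other in $V_0\cup V_1$. Call $e=(c,x,y)\in X_0$ {\em idle} if $t_x$ has no outgoing arc of color $c$ and $t_y$ has no incoming arc of color $c$. Put
\[
\phi_e=\frac{\one[t_x\to_ct_y]}{\alpha(t_y)}+\frac{\one[e\text{ is idle}]}{1-\theta_c},\qquad\Xi=\E\prod_{e\in X_0}\phi_e.
\]
If an end of $e$ is in $V_1$, we omit the first summand and the condition on that end. For a non-loop $e$, the average of $\phi_e$ over the type of one end in $V_0$ is $1$, whatever the other end is.

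Each bijection counted by $M$ induces an assignment of types to $V_0$. Each assignment arises from at most $\prod_Jm_J!$ bijections, and it contributes
\[
\prod_J(m_J/n_0)^{m_J}\prod_c(1-\theta_c)^{-w_c}
\]
to $\Xi$. Here $w_c$ counts the arcs of color $c$ in $X_0$ that are not images of arcs of $S$. Consider an arc of $X\setminus X_0$ that is not such an image. Either it meets the image of a bad component, or it has both ends in $V_1$ and so lies on a short circuit. Thus $w_c\geq n-j_c-4b-o(m)$. There are $n^{o(1)}$ trees $J$, and $\sum_Jm_J=n_0-i_0$. Stirling's formula therefore gives
\begin{equation}\label{MXi}
M\leq\Xi\,\ee^{o(m)}C^b(n_0/\ee)^{n_0-i_0}\prod_c(1-\theta_c)^{n-j_c}.
\end{equation}

\paragraph{The bound $\Xi\leq\ee^{o(m)}$.}
We use an expansion in the manner of the loop series of Chertkov and Chernyak \cite{CC}. For $F\subseteq X_0$ let $\psi(F)=\E\prod_{e\in F}(\phi_e-1)$, so that $\Xi=\sum_F\psi(F)$. Here we treat the ends of arcs in $V_1$ as distinct leaves. Then $\psi$ is multiplicative over components, and so
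\[
\log\Xi\leq\sum_{F\neq\emptyset\text{ connected}}|\psi(F)|.
\]
By the averaging property, $\psi(F)=0$ if a vertex of $V_0$ has degree one in $F$. Suppose that $F$ is connected, that $\psi(F)\neq0$ and that $F$ has no path with $h$ arcs. Then $F$ contains a cycle with at most $h$ arcs, or a path with fewer than $h$ arcs between two leaves in $V_1$. Such a path extends through the anchored trees to a short circuit. In both cases $F$ contains an arc of a short circuit.

Let $\circ$ be the type of an isolated vertex. We have
\[
|\phi_e-1|\leq\frac{\one[t_x\to_ct_y]}{\alpha(t_y)}+\one[t_x\neq\circ]+\one[t_y\neq\circ]+2\eta,
\]
where summands involving an end in $V_1$ are omitted. Multiply this over $e\in F$ and consider one of the at most $4^{|F|}$ resulting terms. Let $F'$ be the set of arcs that use the first summand, and let $z$ be the number that use the last. Let $Y$ be the set of vertices that occur in the chosen indicators.

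A map from a connected proper set to a tree that preserves colors and directions is locally injective, and hence injective. So the term vanishes unless $F'$ is a forest. On a component of $F'$ with $j$ arcs, the type of one vertex determines all the others. By \eqref{tail}, the component contributes at most $\eta^j\leq\eta^{(j+1)/2}$ to the expectation. Every other vertex of $Y$ contributes at most $\eta$. So the expectation of the term is at most $2^{|F|}\eta^{(z+|Y|)/2}$.

All but $z$ arcs of $F$ meet $Y$. Therefore $z+|Y|\geq|F|/(2k)$, and also $z+|Y|\geq h/2$ if $F$ has a path with $h$ arcs. It follows from \eqref{par} that
\[
\log\Xi\leq\left(kn\eta^{h/8}+3hmn^{-\g/2}\right)\sum_{j\geq1}\left(C\eta^{1/(8k)}\right)^j=o(m).
\]

\paragraph{Conclusion.}
For $0\leq\theta\leq1$ we have
\[
(n)_j(1-\theta)^{n-j}=\frac{n!}{n^{n-j}}\cdot\frac{(n-n\theta)^{n-j}}{(n-j)!}\leq\ee n\cdot n^j\ee^{-n\theta}.
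\]
Also $\sum_c\theta_c=i_0/n_0$, $|S|=b+i_0+i_1$ and $(n_0+i_1)!\geq(n_0/\ee)^{n_0}n_0^{i_1}$. So \eqref{nuM} and \eqref{MXi} give
\[
\rho(S)\leq\ee^{o(m)}(Ca)^b\left(\frac n{n_0}\right)^{i_0+i_1}\ee^{-i_0(n/n_0-1)}\leq\ee^{o(m)}(Ca)^b\ee^{i_1(n-n_0)/n_0}.
\]
By \eqref{sizes} the last exponent is $o(m)+o(b)$, and $(Ca)^b\leq\ee^{o(m)}(Ca)^{|S^*|}$.
\end{proof}

\subsection{Analysis of Step 2}
Give every vertex, for each color, a group of $d$ numbered out-points and a group of $d$ numbered in-points. A {\em $d$-configuration} pairs the out-points of each color bijectively with the in-points of that color. Pairs project to arcs, and $A$ is a $1$-configuration. A {\em $d'$-factor} of a $d$-configuration $Z$ is a subset of its pairs that uses exactly $d'$ points in each group. We view it as a $d'$-configuration by renumbering its points in order. For $T\subseteq Z$ let $N(T)$ be the number of $d'$-factors containing $T$. Let $\bar N$ be the mean of $N(\emptyset)$ for uniform $Z$.

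\begin{lemma}\label{factor}
Let $d$ be sufficiently large, and let $1\leq d'<d$, $t\geq1$ and $y\geq0$. For a uniform $d$-configuration $Z$,
\[
\E\sum_{T\subseteq Z}\left(\frac{N(T)}{\bar N}\right)^ty^{|T|}\leq(dn+1)^{k2^{t+1}}\exp\left\{kdn(d'/d)^t\left((1+y)^3-1\right)\right\}.
\]
\end{lemma}
\begin{proof}
The colors are independent, so we take $k=1$. Bristiel and Caputo \cite{BC} proved that the permanent of a nonnegative $d\times d$ matrix is at most the product of the $\ell_p$-norms of its rows, where $p=d\log d/\log d!$. For large $d$ we have $p\leq3/2$. Let $\xi$ be the indicator vector of a uniform $d'$-subset of $[d]$. Dividing the permanent bound by $d!=d^{d/p}$ shows that all nonnegative functions $f_i$ satisfy
\begin{equation}\label{BL}
\E\prod_if_i(\xi_i)\leq\prod_i\left(\E f_i(\xi_i)^{3/2}\right)^{2/3}.
\end{equation}

Choose $t$ independent uniform $d'$-subsets in each of the $n$ groups of out-points. Each of the $D=dn$ points then has a membership pattern $\xi_i\in\{0,1\}^t$. Its distribution $\pi$ is that of $t$ independent Bernoulli variables with mean $d'/d$. Applying \eqref{BL} to one subset at a time shows that it also holds for these $D$ patterns. Let $P(\beta)$ be the probability that the patterns have empirical distribution $\beta$, and let $I(\beta)=\sum_w\beta(w)\log(\beta(w)/\pi(w))$. Taking $f_i=(\beta/\pi)^{2/3}$ gives $P(\beta)\leq\ee^{-2DI(\beta)/3}$.

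A $t$-tuple of factors is specified by patterns on the out-points and on the in-points, such that $Z$ pairs only points with equal patterns. So the expectation in the lemma equals
\[
\sum_\beta P(\beta)^2\,\binom D{d'n}^t\,\frac{\prod_w(D\beta(w))!}{D!}\,(1+y)^{D\beta(1,\ldots,1)}.
\]
Every relevant $\beta$ has marginals $d'/d$. So the usual entropy bounds show that the two middle factors have product at most $(D+1)^{2^t}\ee^{DI(\beta)}$. By Jensen's inequality,
\[
3\beta(1,\ldots,1)\log(1+y)-I(\beta)\leq\log\left(1+(d'/d)^t((1+y)^3-1)\right).
\]
There are at most $(D+1)^{2^t}$ choices for $\beta$, and the lemma follows.
\end{proof}

\subsection{Analysis of Step 3}
To {\em merge} a $d'$-configuration with a $(d-d')$-configuration, we interleave their points uniformly at random in every group. Densities will always be relative to the uniform distribution, and $\E_0$ denotes the uniform expectation. Suppose that the first configuration has density $f$ and the second is independent and uniform. Then the merged configuration has density
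\begin{equation}\label{merge}
Z\mapsto\frac1{\bar N}\sum_{Z'\text{ a $d'$-factor of }Z}f(Z').
\end{equation}
Merge $A$ with a uniform $(d_1-1)$-configuration $W_1$ to obtain $Z_1$. Merge $Z_1$ with a uniform $(d_2-d_1)$-configuration $W_2$ to obtain $Z_2$. From now on $f$ is the density of $Z_1$. As in the work of Robinson and Wormald \cite{RW1}, it is regularity that makes the second moment small.

\begin{lemma}\label{second}
$\E_0f^2\leq\ee^{o(m)}$.
\end{lemma}
\begin{proof}
We can generate $Z_1$ by choosing uniform points for the ends of the arcs of $A$, and then pairing the other points uniformly. Take two independent copies of $A$, each with its choice of points. They fit in one configuration exactly when they use the same points on some common set $S$ of arcs and different points everywhere else. Hence
\[
\E_0f^2=\sum_S\nu(S)^2\prod_c\frac{(d_1-1)^{2(n-j_c)}}{d_1^{2n}}\cdot\frac{(d_1n)_n^2}{(d_1n)_{2n-j_c}}=\E\sum_{S\subseteq A}\rho(S)\prod_cu(j_c),
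\]
where
\[
u(j)=\frac{(d_1-1)^{2(n-j)}(d_1n)_n^2}{d_1^{2n}(d_1n)_{2n-j}(n)_j},\qquad\frac{u(j+1)}{u(j)}=\frac{d_1n-2n+j+1}{(d_1-1)^2(n-j)}\leq\frac n{(d_1-1)(n-j)}.
\]
Since $(n-j)_i\geq((n-j)/\ee)^i$, we get $u(j+i)\leq u(j)(C/d_1)^i$ for $j\leq n/2$.

The sum $Q=\sum_{S\subseteq A}\prod_cu(j_c)$ does not depend on $A$. It is the corresponding second moment for uniform permutations. Lemma \ref{factor} with $d=d_1$, $d'=1$, $t=2$ and $y=0$ shows that $Q\leq n^{O(1)}$.

By Lemma \ref{key}, the sets with $|S|>n/10$ contribute at most $Q2^{kn}(Ca/d_1)^{n/10}\leq Q$. We write each remaining set as $(S\setminus S^*)\cup S^*$. These sets contribute at most
\[
\ee^{o(m)}Q\sum_{S^*}(Ca/d_1)^{|S^*|},
\]
where the sum is over the possible heavy parts. By \eqref{par}, the connected subsets of $A$ with $j$ arcs have total weight at most $n\eta^{3j}$ in this sum. For $j\leq h$, a heavy part has either no component with $j$ arcs or more than $n\eta^{2j}$ of them. So the sum is at most
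\[
\prod_{j\leq h}\left(1+\sum_{i>n\eta^{2j}}\frac{(n\eta^{3j})^i}{i!}\right)\prod_{j>h}\exp\{n\eta^{3j}\}\leq2^h\exp\{2n\eta^{3h}\}=\ee^{o(m)}.\qedhere
\]
\end{proof}

We now resample $Z_1$ given $Z_2$. Resampling a planted object is the device used by Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} to prove the spread lemma.

\begin{lemma}\label{post}
W.h.p.\ $Z_2$ has the following property. There is a random $d_1$-factor $Z'$ of $Z_2$ whose projection always contains a rooted copy of $H$, such that
\[
\Pr(T\subseteq Z'\mid Z_2)\leq\ee^{4m}\eta^{|T|}\qquad\text{for all }T\subseteq Z_2.
\]
\end{lemma}
\begin{proof}
We use the notation of Step 2 with $d=d_2$ and $d'=d_1$. Let $\Psi=\max_TN(T)\eta^{-|T|}/\bar N$. Lemma \ref{factor} with $t=h$ and $y=\eta^{-h}$, together with \eqref{par}, gives $\E_0\Psi^h\leq\ee^{o(m)}$. Hence $\E_0\Psi^2\leq\ee^{o(m)}$.

Let $g$ be the density \eqref{merge} of $Z_2$. Define $g^*$ in the same way from $f^*=f\one[f\leq\ee^m]$. Then $g^*\leq\ee^m\Psi$, and Lemma \ref{second} gives $\E_0(g-g^*)=\E_0(f-f^*)\leq\ee^{-m}\E_0f^2=o(1)$. So
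\[
\Pr(g^*(Z_2)<1/n)\leq o(1)+1/n,\qquad\Pr(\Psi(Z_2)>\ee^{2m})\leq o(1)+\ee^{-2m}\E_0(g^*\Psi)=o(1).
\]
If neither event occurs, choose $Z'$ with probability proportional to $f^*(Z')$. It contains $T$ with probability at most $\ee^mN(T)/(\bar Ng^*(Z_2))\leq n\ee^{3m}\eta^{|T|}$. Since $f(Z')>0$, its projection contains a rooted copy of $H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{round}]
Let $K=\frac12\zeta\log n$ and write $G=G'\cup G''$, where $G',G''$ are independent $K$-out graphs. By symmetry we may replace the borrowed graph $H$ by $\s(H)$, where $\s$ is independent of $G'$ and $G''$.

We first generate $W_1$, $W_2$ and $A\setminus\s(H)$ from $G'$, following Walkup \cite{Wa}. Take two sets of size $N\to\infty$, and let each element make ten uniform choices from the other set. By Hall's theorem, the choices fail to contain a perfect matching with probability at most
\[
2\sum_{2\leq i\leq(N+1)/2}\binom Ni\binom N{i-1}\left(\frac{i-1}N\right)^{10i}=o(1).
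\]
By symmetry, a uniformly chosen perfect matching among the choices is a uniform bijection.

For $W_1,W_2$ we apply this to the points. A point makes a choice by taking a new choice of its vertex and a uniform point number. This uses $O(d_2)=o(K)$ choices at each vertex. For $A\setminus\s(H)$, each vertex needs at most $20k$ uniform choices from specified sets of size at least $(1-\delta)n$. It obtains them by discarding the choices that miss these sets. The probability that $K/2$ choices are not enough is at most $2^K\delta^{K/2-20k}\leq n^{-2}$, if $\delta$ is small. The resulting completion is good w.h.p. So we have a coupling in which $\s$ is independent of $G'$ and w.h.p.\ every pair of $Z_2$, other than those representing $\s(H)$, projects to a loop or to an edge of $G'$.

Given $Z_2$, choose $Z'$ as in Lemma \ref{post}, independently of everything else. Let $S$ be the set of edges of $\s(H)$ whose pairs lie in $Z'$. If the property in that lemma fails, put $S=\emptyset$. Let $\cH$ be the family of edge sets $F$ such that
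\begin{enumerate}[(i)]
\item $F$ lies in a rooted copy of $H$, and $G'\cup F$ contains a rooted copy of $H$;
\item at most $8m$ edges of $F$ are in components with more than $h$ edges.
\end{enumerate}
This family depends only on $G'$. The set $S$ satisfies (i) w.h.p. Summing over the subsets $T$ of $\s(H)$ whose components all have more than $h$ edges, we see that $S$ violates (ii) with probability at most
\[
2^{-8m}\ee^{4m}\sum_T(2\eta)^{|T|}\leq2^{-8m}\ee^{4m}\exp\Big\{n\sum_{j>h}(C\eta)^j\Big\}=o(1).
\]
So $S\in\cH$ w.h.p.

Let $T\subseteq F\in\cH$. Since $H$ has no short circuits, deleting at most $8m$ edges from $T$ leaves a forest with at most one root in each component. Apply the first inequality of \eqref{spread} to this forest. Together with Lemma \ref{post} this gives a constant $C_1$ such that
\[
\Pr(T\subseteq S\mid G')\leq\Pr(T\subseteq\s(H))\,\ee^{4m}\eta^{|T|}\leq n^{9m}(C_1\eta/n)^{|T|}.
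\]
Given $G'$, apply Lemma \ref{frag} to $S$ with $q=16C_1\eta/n$ and $r_i=2^{-i}\Delta n$. We stop at the first $t$ with $r_t\leq n^{1-8\g}$. The failure probability is at most $\sum_in^{9m}4^{-r_i}=o(1)$. Finally $tq=O(\eta\log n/n)=o(\log n/n)$. So w.h.p.\ all out-degrees of a random digraph with arc probability $tq$ are at most $K$, and we can place the sprinkled edges inside $G''$.
\end{proof}

\subsection{Analysis of Step 4}
Let $\Aut(H,R)$ be the group of automorphisms of $H$ that map $R$ onto itself. Let $H_B$ be obtained from $H$ by deleting the edges of $H[B]$. We first confine the borrowed edges to a small {\em deterministic} set.

\begin{lemma}\label{local}
Fix $\zeta>0$. Let $(H,R)$ be admissible and let $G$ be a $(\zeta\log n)$-out graph. There is an $\Aut(H,R)$-invariant set $B\supseteq R$ with $|B\setminus R|\leq n^{1-7\g+o(1)}$ such that w.h.p.\ $G\cup H[B]$ contains a rooted copy of $H$.
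\end{lemma}
\begin{proof}
For $U\supseteq R$, let the {\em closure} of $U$ be the largest set $B\supseteq U$ that maximizes $e_H(B)-\la(2a)|B|$. It is unique because this function is supermodular, and so it is invariant if $U$ is. By maximality $(H_B,B)$ is $2a$-sparse. Comparing $B$ with $U$ and using \eqref{sparse} gives
\[
(\la(2a)-\la(a))|B\setminus R|\leq\la(2a)|U\setminus R|,\qquad\text{so}\qquad|B\setminus R|\leq C|U\setminus R|\log n.
\]

Let $t=\lceil2/\g\rceil$ and $K=\zeta\log n/t$. For $0\leq i\leq t$ we construct an invariant set $B_i\supseteq R$ with $|B_i\setminus R|\leq n^{1-7\g+o(1)}$, an $iK$-out graph $G^i$ and a random set $D_i\subseteq E(H)$. W.h.p.\ $G^i\cup D_i$ will contain a rooted copy of $H$, and
\begin{equation}\label{debt}
\E|D_i\cap E(H_{B_i})|\leq\Delta n^{1-i\g}.
\end{equation}
The case $i=t$ proves the lemma. We start with $B_0=R$ and $D_0=E(H)$.

Suppose that stage $i$ is complete. By applying a uniform element of $\Aut(H,R)$ to $(G^i,D_i)$, we may assume that $\Pr(e\in D_i)$ is constant on orbits. By \eqref{debt}, at most $n^{1-7\g}$ edges $e$ of $H_{B_i}$ have $\Pr(e\in D_i)>\Delta n^{(7-i)\g}$. Add their ends to $B_i$, and let $B=B_{i+1}$ be the closure of the result.

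The pair $(H_B,B)$ is admissible. Apply Lemma \ref{round} to it, with an independent $K$-out graph $G'$. W.h.p.\ we obtain a permutation $\s$ fixing every vertex of $B$, such that $\s(H)\subseteq G'\cup H$ and $\s(e)\notin G'$ for at most $n^{1-8\g}$ edges $e$ of $H_B$. Put
\[
G^{i+1}=G'\cup\s(G^i),\qquad D_{i+1}=\s(D_i)\setminus G'.
\]
If there is no such $\s$, we use the identity and put $D_{i+1}=\emptyset$. The pair $(G',\s)$ is independent of $(G^i,D_i)$. So $G^{i+1}$ is an $(i+1)K$-out graph, and
\[
\E|D_{i+1}\cap E(H_B)|\leq n^{1-8\g}\cdot\Delta n^{(7-i)\g}=\Delta n^{1-(i+1)\g}.
\]
Also $D_{i+1}\subseteq E(H)$, and w.h.p.\ $G^{i+1}\cup D_{i+1}$ contains $\s(G^i\cup D_i)$ and hence a rooted copy of $H$.
\end{proof}

It remains to embed $H[B]$. This graph is small, so we can make it more symmetric by taking many copies of it. Let $\mathcal P_i$ be the following statement: the conclusion of Theorem \ref{kout} holds for every fixed $\zeta>0$ and every admissible pair in which all $\Aut(H,R)$-orbits of edges have size at least $n^{i\g}$. For $i>2/\g$ such a graph has no edges, so $\mathcal P_i$ holds. We show that $\mathcal P_{i+1}$ implies $\mathcal P_i$.

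Let $(H,R)$ be as in $\mathcal P_i$, and let $G,G'$ be independent $(\frac12\zeta\log n)$-out graphs. Take $B$ from Lemma \ref{local} applied to $G$. The graph $H[B]$ has at most $n^{1-7\g+o(1)}$ non-isolated vertices. Let $H'$ be the graph on $[n]$ consisting of $H[B]$ and $\lceil n^\g\rceil$ further disjoint copies of its non-isolated part, placed outside $B$. Let $R'$ consist of $R$ and all copies of roots. Then $(H',R')$ is admissible, and its edge orbits have size at least $n^{(i+1)\g}$.

By $\mathcal P_{i+1}$, w.h.p.\ there is a permutation $\s$ fixing every vertex of $R'$, with $\s(H')\subseteq G'$. Then $G'\cup\s(G)$ is a $(\zeta\log n)$-out graph that contains $\s(G\cup H[B])$. So w.h.p.\ it contains a rooted copy of $H$. After a bounded number of steps we reach $\mathcal P_0$, which gives Theorem \ref{kout}.

\section{Proof of Theorem \ref{main}}
Apply Lemma \ref{hit} with $S_0=\emptyset$ and $\delta=1/4$. We embed the dense parts of $H$ in $\G_2$, assign vertices of $H$ to $L$, and embed the rest in $\G_1$. Put
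\[
a=(\log n)^{1-\e},\qquad a'=(\log n)^{1-\e/2},\qquad\la=\la(a'),\qquad c=\e/5.
\]

\subsection{The dense parts are small}
For $J\subseteq H$ let $\mu(J)=n^{v(J)}(a/n)^{e(J)}$. Our hypothesis gives $\mu(J)\geq|\Aut(J)|\geq1$. Hence $e(J)\leq\la_0v(J)$, where $\la_0=\log n/\log(n/a)$. Note that $\la-\la_0\sim\e\log\log n/(2\log n)$.

Let $J$ be connected with $j\geq1$ edges, and let $\emb(J)$ be its number of embeddings in $H$. Take a maximal family of $M$ vertex disjoint copies of $J$. Applying the hypothesis to their union gives $\mu(J)^M\geq M!\,|\Aut(J)|^M$, and so $M|\Aut(J)|\leq\ee\mu(J)$. Each copy meets at most $C^j$ others. Therefore
\begin{equation}\label{emb}
\emb(J)\leq C^j\mu(J).
\end{equation}

Call $J$ {\em dense} if $j>\la(v(J)-1)$. Comparing this with $j\leq\la_0v(J)$ shows that $j=O(\log n/\log\log n)$ and $0\leq j-v(J)=O(1)$. So there are $n^{o(1)}$ isomorphism types of dense subgraphs. Each satisfies
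\[
\mu(J)\leq\min\{a^j,\ n(2a/a')^j\}\leq n^{1-\e/4+o(1)}.
\]
Here we use the first bound if $(\log n)^j\leq n^{1/2}$, and the second otherwise. By \eqref{emb}, the set $U$ of vertices in dense subgraphs has size at most $n^{1-\e/4+o(1)}$.

Let $B\supseteq U$ maximize $e_H(B)-\la|B|$. Then $(\la-\la_0)|B|\leq\la|U|$, so $|B|\leq n^{1-c}$. By construction $(H_B,B)$ is $a'$-sparse.

\subsection{Embedding $H[B]$}
Let $A$ be the edge set of a uniformly placed copy of $H[B]$ in $V'\setminus\{z^\pm:z\in L\}$, and let $q=a'/n$. For an edge set $T$ we have
\[
\Pr(T\subseteq A)(2/q)^{|T|}\leq\prod_{J\text{ a component of }T}w(J),
\]
where $w(J)$ is $C^{e(J)}n^{-v(J)}q^{-e(J)}$ times the number of embeddings of $J$ in $H[B]$. If $J$ has $j$ edges then $w(J)\leq(Ca/a')^j$, by \eqref{emb}. If $J$ is a tree then it has at most $|B|\Delta^j$ embeddings, and so $w(J)\leq n^{-c}(Ca/a')^j$.

Let $F$ be a set of at most $r\leq n$ edges in a copy of $H[B]$. It has at most $rC^j$ connected subgraphs with $j$ edges. By \eqref{emb} applied to cycles, the number of these that contain a cycle is at most
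\[
\min\{rC^j,\ (C\log n)^j\}\leq r^{1-c}(C\log^cn)^j.
\]
Since $rn^{-c}\leq r^{1-c}$, the sum of $w(J)$ over connected $J\subseteq F$ is at most $x=r^{1-c}\log^{-c}n$. Therefore
\[
\sum_{T\subseteq F,\ |T|>r'}\Pr(T\subseteq A)q^{-|T|}\leq2^{-r'}(\ee^x-1).
\]
This is $O(\log^{-c}n)$ if $r'=r^{1-c}$, and also if $r\leq2$ and $r'=0$. Apply Lemma \ref{frag} with $r_0=n$, taking $r_i=r_{i-1}^{1-c}$ while $r_{i-1}>2$ and then $r_t=0$. We have $t=O(\log\log n)$, so $tq=o(\log n/n)$. Thus w.h.p.\ $\G_2$ contains a copy of $H[B]$ avoiding all the $z^\pm$. Fix one.

\subsection{Completing the embedding}
Since $e(H)\leq\la_0n$, at least $n/4$ vertices of $H$ have degree at most two. Among them we greedily choose a set $L'$ of size $|L|$, whose members are at distance at least $\kappa\log n$ from $B$ and from each other. This is possible for a small constant $\kappa>0$. Map $L'$ bijectively to $L$. If a vertex is sent to $z$, map its neighbors injectively to $\{z^-,z^+\}$.

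Let $H'=H_B-L'$ and $R=B\cup N_H(L')$. Triangles are dense, so $R$ is independent in $H'$. We claim that $(H',R)$ is $O(a')$-sparse. Only the second part of \eqref{sparse} needs checking, and only for connected $Y$. Let $E=e_{H'}(Y\cup R)$. We must show that $E\leq(\la+C/\log n)|Y|$.

Suppose that $x$ vertices of $L'$ have a neighbor adjacent to $Y$. Add these vertices and their neighbors to $Y$ to form $Y^+$. Then $E\leq e_{H_B}(Y^+\cup B)\leq\la(|Y|+3x)$. This suffices if $x=0$. It also suffices if $x\geq2$, or if $x=1$ and $Y$ is adjacent to $B$, because the distance condition then forces $|Y|=\Omega(x\log n)$. In the remaining case we use $e_H(Y^+)\leq\la(|Y^+|-1)$, which gives $E\leq\la|Y|+2(\la-1)$. If $E>|Y|$ then $(\la-1)(|Y|+2)\geq1$, and so $2(\la-1)\leq6(\la-1)^2|Y|\leq|Y|/\log n$. This proves the claim.

The images of $R$ were chosen independently of $\G_1$. Theorem \ref{kout}, applied on $V'$ with a smaller value of $\e$, w.h.p.\ extends them to a copy of $H'$ in $\G_1$. Together with the copy of $H[B]$ and the edges $zz^\pm$, this gives a copy of $H$ in $G_{\tau_2}$. Theorem \ref{main} follows.

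\section{Proof of Theorem \ref{order}}
We use the graphs $G(p)$ and the value $p_1=\log n/n$ from the proof of Lemma \ref{hit}.

\subsection{The obstructions}
For (c) we may take $\om_1=\log\log n-1+\e$. The expected number of ordered Hamilton cycles is then at most
\[
\frac{n!\,p^n}{s_0!}=\exp\{n(\log\log n-1-\om_1+o(1))\}=o(1).
\]

For (b) we may assume that $\om\leq\log\log\log n$. Let $p=(\log n+\log\log n-\om/2)/n$, so that w.h.p.\ $G(p)\subseteq G_{\tau_2}$. Count the vertices of $G(p)$ that have no neighbor outside $S_0$, or that lie in $S_0$ and have just one. Their expected number is
\[
O\left((n+s_0\log n)(1-p)^{n-s_0}\right)=O\left(\frac{\log\log n}{\log n}\,\ee^{\om_1+\om/2}\right)=O(\ee^{-\om/2}).
\]
This proves (b).

We turn to (a). Suppose that there is an ordered Hamilton cycle while some vertex $v$ is not ready. Then $v$ has at most one neighbor outside $S_0$. Moreover, either $v\in S_0$ is adjacent to its cyclic predecessor or successor in $S_0$, or $v$ is adjacent to two cyclically consecutive members of $S_0$. The expected number of vertices with the first property in $G(p_1)$ and the second in $G(2p_1)$ is $n^{-1+o(1)}$. So w.h.p.\ there is no ordered Hamilton cycle before time $\tau(S_0)$. It remains to construct one in $G=G_{\tau(S_0)}$.

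\subsection{Blocks and reserved vertices}
Apply Lemma \ref{hit} with $\delta$ small in terms of $\e$. The {\em blocks} are the paths $z^-zz^+$ and the single vertices of $S_0$ that are on none of these paths. If necessary we add single vertices so that the number $t$ of blocks is at least three. Each block has at most one vertex of $S_0$, so we can arrange the blocks cyclically in a way that respects the order of $S_0$. We must join the last vertex of each block to the first vertex of the next, using internally disjoint paths whose interiors cover all other vertices. This gives $t$ pairs of {\em terminals} in $V'$, and each terminal is in at most two pairs.

Put $m=\lceil n/\log^{0.9}n\rceil$. Union bounds in $G(p_1)$ and $G(2p_1)$ show that w.h.p.
\begin{enumerate}[(P1)]
\item $G$ has maximum degree at most $10\log n$;
\item any two disjoint sets of size $m$ are joined by an edge;
\item every set of $x\leq n/\log^{0.5}n$ vertices spans at most $x\log^{0.6}n$ edges.
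\end{enumerate}
The blocks contain $o(n)$ vertices. So w.h.p.\ every vertex of $V'$ has at least $\frac\delta{10}\log n$ neighbors in $\G_1$ outside the blocks. Color the vertices outside the blocks at random with $\lceil\log^{0.05}n\rceil$ colors. By the Chernoff bound, (P1) and the Local Lemma, there is a coloring in which every vertex of $V'$ has at least $\log^{0.9}n$ neighbors in $\G_1$ of each color. Choose such a coloring without looking at $\G_2$, and let $U_1,U_2$ be its two smallest classes. Then
\[
\frac n{20\log^{0.1}n}\leq|U_i|\leq\frac{2n}{\log^{0.05}n}.
\]
Furthermore, for $i=1,2$,
\begin{equation}\label{expand}
\text{every $Y\subseteq V'$ with $|Y|\leq2m$ has at least $|Y|\log^{0.1}n$ neighbors in $U_i$.}
\end{equation}
Otherwise $Y$ and these neighbors form a set of at most $2|Y|\log^{0.1}n$ vertices that spans at least $\frac12|Y|\log^{0.9}n$ edges, contrary to (P3).

\subsection{Joining almost all of the pairs}
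Let $V''$ be the set of vertices outside $U_1$, $U_2$ and the blocks. Its size is $N=n-O(n/\log^{0.05}n)$. The graph $\G_2$ contains independent binomial random graphs $W_1,W_2$ with edge probabilities $q_1=(1-2\delta)p_1$ and $q_2=\delta p_1$. Put
\[
\xi=\frac{(1+\delta)\ee}{Nq_1},\qquad\ell=\left\lceil\frac{\log n}{\log(1/\xi)}\right\rceil+1,
\]
so that $N\xi^\ell\leq\xi$. For small $\delta$ we have $\log(1/\xi)\geq\log\log n-1-\e/2$. Since $t\leq s_0+|L|+3$,
\[
t\ell\leq n\left(1-\frac\e{3\log\log n}\right)\leq N.
\]

Let $\cH$ be the family of edge sets of systems of $t$ internally disjoint paths of length $\ell$ in $K_n$, one for each pair, with interiors in $V''$. Let $A$ be uniform in $\cH$. A subset $T$ of a member of $\cH$ splits along the $t$ paths into maximal subpaths, which we call {\em intervals}. An interval has at most two possible positions in $A$ if it contains a terminal, and at most $2N$ otherwise. Any $v$ given vertices of $V''$ occupy $v$ given positions with probability at most $1/(N)_v\leq(\ee/N)^v$. Hence
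\begin{equation}\label{int}
\Pr(T\subseteq A)\leq\prod_{I\text{ an interval of }T}6(\ee/N)^{|I|}N^{\one[|I|=\ell]}.
\end{equation}
So every $F\in\cH$ satisfies
\[
\sum_{T\subseteq F}\Pr(T\subseteq A)\left(\frac{1+\delta}{q_1}\right)^{|T|}\leq\exp\Big\{6n\sum_{j\geq1}\xi^j+6tN\xi^\ell\Big\}=\ee^{O(n/\log n)}.
\]
By one round of Lemma \ref{frag}, w.h.p.\ some $A'\in\cH$ has $A'\setminus W_1\subseteq A$ and $|A'\setminus W_1|\leq r_1$, where $r_1=Cn/\log n$.

For any $A'\in\cH$ with $|A'\setminus W_1|\leq r_1$, define its {\em remainder} by deleting from $A'\setminus W_1$ all intervals of length $\ell$. Condition on $W_1$. The remainder of the system just found is a random subset of $A$, so it obeys \eqref{int}. Every remainder $F$ satisfies
\[
\sum_{T\subseteq F}\Pr(T\subseteq A)(2/q_2)^{|T|}\leq\exp\Big\{6r_1\sum_{j\geq1}\Big(\frac{2\ee}{Nq_2}\Big)^j\Big\}=\ee^{O(n/\log^2n)}.
\]
Apply one round of Lemma \ref{frag} to the family of remainders. W.h.p.\ some remainder has $O(n/\log^2n)$ edges outside $W_2$. In the corresponding system, all but
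\[
\frac{r_1}\ell+O\left(\frac n{\log^2n}\right)=O\left(\frac{n\log\log n}{\log^2n}\right)
\]
of the paths lie in $G$. We keep these paths, discarding one if necessary so that some pair is left unjoined.

\subsection{Joining the remaining pairs}
We use the following case of Corollary 3.12 of Montgomery \cite{Mo}. Let $G^*$ be a graph satisfying (P2). Call a subgraph $S$ of maximum degree at most four {\em extendable} if every $Y\subseteq V(G^*)$ with $1\leq|Y|\leq2m$ has at least
\[
3|Y|-\sum_{y\in Y\cap V(S)}(d_S(y)-1)
\]
neighbors outside $V(S)$. Suppose that $S$ is extendable, that $|V(S)|\leq|V(G^*)|-40m$, and that $x\neq y$ are vertices of $S$ with degree at most two in $S$. Then there is a path $P$ from $x$ to $y$ of length $2\lceil\log_3(2m)\rceil+1$, with interior outside $S$, such that $S\cup P$ is extendable.

Let $G^*$ be the subgraph of $G$ induced by $U_1$ and the terminals. By \eqref{expand}, the edgeless graph on the terminals is extendable. We join all but one of the remaining pairs, one at a time. This is possible because in total we use $O(n\log\log n/\log n)\leq|U_1|-40m$ vertices of $U_1$.

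Let $V^*$ consist of the last pair and all unused vertices, and put $n^*=|V^*|$. Then $U_2\subseteq V^*\subseteq V'$ and $m=o(n^*)$. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite[Theorem 7.1]{DMMPS} proved the following for an absolute constant $C_2\geq2$. Suppose that in a graph on $n^*$ vertices every set $Y$ with $|Y|<n^*/(2C_2)$ has at least $C_2|Y|$ neighbors outside $Y$, and that any two disjoint sets of size at least $n^*/(2C_2)$ are joined by an edge. Then any two vertices are the ends of a Hamilton path.

For $G[V^*]$ the second condition follows from (P2). The first follows from \eqref{expand} if $|Y|\leq2m$. For larger $Y$, (P2) gives at least $n^*-|Y|-m\geq n^*/2$ neighbors outside $Y$. So the last pair is joined by a Hamilton path of $G[V^*]$. This closes an ordered Hamilton cycle, and Theorem \ref{order} is proved.

\section{Comments and open problems}
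Theorem \ref{main} does not cover graphs with $p_E(H)=(\log n)^{1+o(1)}/n$. Is the hypothesis $p_E(H)\leq c\log n/n$ enough, for some $c=c(\Delta)>0$?

We embed one graph at a time. Does $G_{\tau_2}$ w.h.p.\ contain all of the graphs of Theorem \ref{main} at once? This would include the universality conjectures of \cite{CLZ}.

Theorem \ref{order} prescribes the order of the vertices of $S_0$, but not their positions on the cycle. Theorem \ref{kout} prescribes positions, but only for $n^{1-\e}$ vertices, because the proof of Lemma \ref{key} loses a factor $\exp\{|R|^2n^{-1+o(1)}\}$. Can $(1-\e)n\log\log n/\log n$ equally spaced positions be prescribed when $p=(1+\e)\log n/n$?

\end{document}
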